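\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\LL}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\bu}{\mathbf u}
\newcommand{\wn}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp Sobolev range for stochastic primitive equations]{The sharp Sobolev range for fractionally dissipated primitive equations with transport noise}
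\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional primitive equations with dissipation $(-\Delta)^{s/2}$ and Stratonovich transport noise. For $1\le s<2$ and every $\s\ge 3-s$, endpoint included, we prove local pathwise well-posedness in $H^\s$ for noise of any size. The data are arbitrary if $s>1$. If $s=1$, only their vertical shear is restricted, by an explicit bound independent of the noise. This improves a theorem of Hu, Lin and Liu, which requires $\s>3$ and, for $s=1$, smallness of both the data and the noise. The range is optimal: for all other $0<s<2$ and $\s>0$, norm inflation occurs already without noise. The shear bound cannot be removed either. The main tool is a corrected energy in which the noise costs $3/8$ of a derivative instead of $1/2$.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines the Sobolev range of local well-posedness for the following primitive equations (PE) on $\Tb^3=\Rb^3/\Zb^3$:
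\begin{equation}\label{PE}
\begin{split}
&dV+(V\cdot\nabla_hV+w\partial_zV+f_0V^\perp+\nabla_hp+\LL^sV)\,dt=\sum_{k\ge1}(\nabla_h\widetilde p_k+b_k\cdot\nabla V)\circ dW^k,\\
&\partial_zp=\partial_z\widetilde p_k=0,\qquad \nabla_h\cdot V+\partial_zw=0 .
\end{split}
\end{equation}
The horizontal velocity $V$ is even in $z$ and the vertical velocity $w$ is odd. We write $\LL=(-\Delta)^{1/2}$ and $\nabla_h=(\partial_1,\partial_2)$. The Coriolis parameter $f_0$ is any real number, $p$ and $\widetilde p_k$ are pressures, the $b_k$ are divergence-free fields, and the $W^k$ are independent Brownian motions.

For $s=2$ the deterministic PE are globally well posed in $H^1$ \cite{CT}, and global results with transport noise are proved in \cite{AHHS,Ag}. Nonuniqueness in $H^\s$, $\s<\frac12$, was recently shown in \cite{LLTW}. Without dissipation the PE are ill posed in Sobolev spaces \cite{Re,HN}. For the deterministic two-dimensional PE with fractional horizontal dissipation, Abdo, Lin and Tan \cite{ALT} located the transition at order one. At that order small data are well posed, while certain large shear flows are not. Global regularity at all higher orders was then reached in \cite{ALT,TY,LT}, using a maximum principle that is not available in three dimensions.

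The closest earlier work is that of Hu, Lin and Liu \cite{HLL}, which is, to our knowledge, the only well-posedness result for \eqref{PE} with $s<2$. They construct unique local pathwise solutions in $H^\s$ for $\s>3$ and $s\in(1,2)$. They also treat $s=1$, provided that the $H^\s$ norm of the data and a norm involving $\partial_z(b_k^1,b_k^2)$ are both small. We lower the regularity to $\s\ge3-s$ and remove the smallness of the noise. At $s=1$ we replace the smallness of the data by
\[
\sup_{x'}\|\partial_zV_0(x',\cdot)\|_{L^2(0,1)}<4 .
\]
We also obtain continuous dependence, and global existence with high probability for small data. Finally, we show that no other pair $(s,\s)$ can be added to the theorem, and that some bound on the shear is necessary at $s=1$.

\medskip
\noindent\textbf{Challenges and key innovations.} The first difficulty is the noise. Let $\Pc$ be the hydrostatic Leray projection and $G_k=\Pc(b_k\cdot\nabla)$. For scalar transport operators, the It\^o correction and the quadratic variation cancel without loss of derivatives; see \cite{CFH}. For $G_k$, the estimate of \cite{HLL} is
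\[
\langle\LL^\s G_k^2V,\LL^\s V\rangle+\|\LL^\s G_kV\|^2\lesssim\|V\|_{H^{\s+1/2}}^2 .
\]
The right side has the strength of the dissipation when $s=1$, which is why small noise is assumed there. We change the energy instead. On each dyadic shell we add a finite-rank corrector, which solves a resolvent equation for the map $y\mapsto\sum_k[[y,G_k],G_k]$. A trace inequality controls the operator norm of the corrector with only a small loss in the dimension of the shell. In the new energy the noise costs only $\|V\|_{H^{\s+3/8}}^2$, whatever its size. Resolvent correctors go back to Kipnis and Varadhan \cite{KV}. The trace inequality is modeled on the moment proof of the noncommutative Khintchine inequality \cite{LP,Tr}, and is related to the bounds for reversible Markov chains in \cite{NPSS}.

The second difficulty is low regularity. Scaling suggests the exponent $\frac52-s$, but the true threshold is half a derivative higher. A wave with horizontal frequency $L$ and vertical frequency one has a vertical velocity $L$ times larger than itself, and this velocity acts on the shear $\partial_zV$. We control this interaction by anisotropic estimates when $\s\ge3-s$, and use it to produce norm inflation otherwise. It is a form of the lift-up effect \cite{EP}, and a similar interaction drives the examples of \cite{LLTW}. As in \cite{BP,Ki}, the inflation is read off from the second Picard iterate.

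To construct solutions, we regularize the equation but leave the noise untouched. The noise then drops out of the $L^2$ estimate for differences, and the approximations converge path by path. No change of probability space is needed.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{s.pre} fixes the setting and states the results. Section~\ref{s.proof} proves well-posedness, and Section~\ref{s.sharp} proves sharpness, including in the supercritical case $s<1$. The estimates for the nonlinearity and for the noise are proved in Appendices~\ref{a.aux} and~\ref{a.comm}.

\section{Preliminaries and the main results}\label{s.pre}

\subsection{Functional settings}
Points are written $x=(x',z)$ and frequencies $\xi=(\xi_h,\xi_3)\in2\pi\Zb^3$. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For $f$ with zero mean we set $\|f\|_r=\|\LL^rf\|$. In $L^p_hL^q_z$ the norm in $z$ is taken first. With $\overline V=\int_0^1V\,dz$, let
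\[
\Hb=\Big\{V\in L^2(\Tb^3;\Rb^2):\ V\text{ is even in }z,\ \int_{\Tb^3}V=0,\ \nabla_h\cdot\overline V=0\Big\},\qquad \Hb^r=\Hb\cap H^r .
\]
The projection $\Pc\varphi=\varphi-\nabla_h\Delta_h^{-1}\nabla_h\cdot\overline\varphi$ is a Fourier multiplier whose values $\widehat\Pc(\xi)$ are orthogonal projections. Functions of $\LL$ commute with $\Pc$ and preserve $\Hb$. We denote by $P_n$ the projection onto the frequencies $|\xi|\le n$.

For $U\in\Hb$ put
\[
w(U)=-\int_0^z\nabla_h\cdot U\,d\widetilde z,\qquad \bu(U)=(U,w(U)),\qquad Q(U,V)=\bu(U)\cdot\nabla V .
\]
The field $\bu(U)$ is periodic and divergence free, so $\langle Q(U,V),V\rangle=0$. The Fourier coefficient of $w(U)$ is $-\xi_h\cdot\widehat U(\xi)/\xi_3$ if $\xi_3\ne0$, and zero otherwise. We measure the vertical shear by
\[
\Sc(V)=\|\partial_zV\|_{L^\infty_hL^2_z}.
\]
Lemma~\ref{l.aniso} shows that $\Sc(V)\lesssim\|V\|_2$. For $\s\ge3-s$, the set of \emph{admissible} fields is the open set
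\[
\Ac^\s=\Hb^\s\quad\text{if }1<s<2,\qquad \Ac^\s=\{V\in\Hb^\s:\Sc(V)<4\}\quad\text{if }s=1 .
\]

\subsection{Assumptions on the noise}
The $W^k$ are Brownian motions on a stochastic basis $(\Omega,\Fc,(\Fc_t),\Pb)$ satisfying the usual conditions. Each $b_k$ is deterministic and divergence free, with $b_k^1,b_k^2$ even and $b_k^3$ odd in $z$. We assume only that
\begin{equation}\label{noise}
\sum_k\beta_k^2<\infty,\qquad\text{where}\quad \beta_k=\sum_\xi(1+|\xi|)^{\s+1}|\widehat b_k(\xi)| .
\end{equation}
This follows from the assumption $(b_k)\in\ell^2(H^{\s+3})$ of \cite{HLL} by the Cauchy--Schwarz inequality. The operator $G_k=\Pc(b_k\cdot\nabla)$ is skew-symmetric on $\Hb$. By Young's convolution inequality it maps $\Hb^{r+1}$ to $\Hb^r$ with norm $\lesssim\beta_k$ for $0\le r\le\s$.

\subsection{Notion of solutions}
The projected It\^o form of \eqref{PE} is
\begin{equation}\label{ito}
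dV+\big[\LL^sV+\Pc Q(V,V)+f_0\Pc V^\perp\big]dt=\frac12\sum_kG_k^2V\,dt+\sum_kG_kV\,dW^k,\qquad V(0)=V_0 .
\end{equation}

\begin{definition}
A \emph{local pathwise solution} is a pair $(V,\tau)$, where $\tau>0$ is a stopping time and $V$ is an adapted process on $[0,\tau)$ such that, almost surely,
\[
V\in C([0,\tau);\Ac^\s)\cap L^2_{\rm loc}([0,\tau);\Hb^{\s+s/2})
\]
and the integral form of \eqref{ito} holds in $\Hb$ for $t<\tau$. It is \emph{maximal} if every local pathwise solution with the same data is a restriction of it.
\end{definition}

Stochastic integrals are defined by localization. All terms make sense, since $\s+\frac s2>2$ in the range considered.

\subsection{Main results}

\begin{theorem}\label{t.main}
Let $1\le s<2$ and $\s\ge3-s$, and assume \eqref{noise}. For every $\Fc_0$-measurable $V_0$ with values in $\Ac^\s$, equation \eqref{ito} has a unique maximal pathwise solution $(V,\tau_*)$. Moreover:
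\begin{enumerate}
\item Almost surely on $\{\tau_*<\infty\}$, the trajectory $V([0,\tau_*))$ lies in no compact subset of $\Ac^{3-s}$. In particular, if $\s>3-s$, then on this event either $\sup_{t<\tau_*}\|V\|_\s=\infty$, or $s=1$ and $\sup_{t<\tau_*}\Sc(V)=4$.
\item Let admissible data $V_0^l$ converge to $V_0$ in $\Hb^\s$ in probability, and let $(V^l,\tau_*^l)$ be their maximal solutions. For all $T,\eps>0$,
\[
\Pb\Big(\tau_*>T,\ \tau_*^l>T,\ \sup_{t\le T}\|V^l-V\|_\s\le\eps\Big)\longrightarrow\Pb(\tau_*>T).
\]
\item There are $r_0,C>0$, independent of $V_0$, such that for $0<r\le r_0$,
\[
\Pb\Big(\tau_*=\infty,\ \sup_{t\ge0}\|V\|_{3-s}\le r\Big)\ge1-Cr^{-2}\,\Eb\|V_0\|_{3-s}^2 .
\]
\end{enumerate}
\end{theorem}

For $s>1$ and $\s>3$, the hitting times of the levels $\|V_0\|_\s+n$ recover the maximal solution of \cite{HLL}. For $s=1$ the solution is continued for as long as it remains admissible. Such a proviso is implicit in \cite{HLL}, whose construction needs smallness each time it is restarted. Admissible data may be arbitrarily large in $\Hb^\s$, and $\overline V_0$ is not restricted at all.

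\begin{theorem}\label{t.sharp}
Let $b_k=0$ for all $k$.
\begin{enumerate}
\item Let $0<s\le2$ and $\s>0$, and suppose that $s<1$ or $\s<3-s$. There are times $t_n\to0$ and smooth solutions $V^n$ of \eqref{ito} on $[0,t_n]$ with
\[
\|V^n(0)\|_\s\to0,\qquad\|V^n(t_n)\|_\s\to\infty .
\]
\item Let $s=1$, $\s>2$ and $\kappa>8\sqrt2$. There is a smooth $U=(u(z),0)\in\Hb$ with $\Sc(U)<\kappa$ and the following property. For all $\eps,T,M>0$, some smooth $V_0\in\Hb$ with $\|V_0-U\|_\s<\eps$ has no solution on $[0,T]$ satisfying $\sup_{t\le T}\|V\|_\s\le M$.
\end{enumerate}
\end{theorem}

Thus, for $0<s<2$ and $\s>0$, \emph{the problem is well posed near the origin of $\Hb^\s$ for every noise satisfying \eqref{noise} if and only if $s\ge1$ and $\s\ge3-s$.} We do not claim that this range is optimal for each individual nonzero noise. The best constant in the shear condition lies in $[4,8\sqrt2]$, and we do not determine it.

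\section{Proof of well-posedness}\label{s.proof}
Throughout this section and the appendices, $1\le s<2$ and $\s\ge\s_0:=3-s$. Constants may depend on $s$, $\s$, $f_0$ and $\sum\beta_k^2$.

\subsection{Weighted energies}
Fix a real $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\Zb}\chi(2^{-j}r)^2=1$ for $r>0$. Fix also $\widetilde\chi\in C_c^\infty((\frac18,8))$ with $0\le\widetilde\chi\le1$ and $\widetilde\chi=1$ on $[\frac14,4]$. For $j\ge0$ set $\Delta_j=\chi(2^{-j}\LL)$ and $\tD_j=\widetilde\chi(2^{-j}\LL)$. A \emph{weight} is a sequence $a=(a_j)_{j\ge0}$ with
\[
a_0=1,\qquad 2^{\s_0}\le a_{j+1}/a_j\le2^{\s+1/4}.
\]
We put $\|V\|_{a,r}^2=\sum_ja_j^2\|\Delta_jV\|_r^2$. For $a_j=2^{\s j}$ this is equivalent to $\|V\|_{\s+r}^2$. Uniformly in the weight,
\begin{equation}\label{interp}
\|V\|_{a,r}\le\eps\|V\|_{a,r'}+C_\eps\|V\|,\qquad0\le r<r'\le1 .
\end{equation}
A weight is \emph{strong} if $2^{-\s j}a_j$ increases to infinity. In that case, for each $\eps>0$ there is $J$ such that
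\begin{equation}\label{strong}
\|V\|_\s\le\eps\|V\|_{a,0}+\|P_JV\|_\s .
\end{equation}
Every tight family of $\Hb^\s$-valued random variables is bounded in probability in $\|\cdot\|_{a,0}$ for some strong weight. Indeed, choose $0=J_0<J_1<\cdots$ so that $\sum_{j\ge J_i}2^{2\s j}\|\Delta_jV\|^2>4^{-i}$ has probability at most $2^{-i}$ for all $i\ge1$, uniformly in the family. Then set $a_j=2^{\s j+i/4}$ for $J_i\le j<J_{i+1}$.

The proof rests on the next two propositions, whose constants do not depend on the weight. They are proved in Appendices~\ref{a.comm} and~\ref{a.aux}, respectively.

\begin{proposition}\label{p.noise}
There are symmetric operators $y_j$ on $\Hb$ with $\|y_j\|\lesssim2^{-5j/8}$ such that the finite-rank operators $M_j=\Delta_j^2+\tD_jy_j\tD_j$ satisfy, for every weight and every $V\in\Hb^2$ for which the right sides are finite,
\begin{gather}
\tfrac12\|V\|_{a,0}^2\le E_a(V):=\sum_ja_j^2\langle M_jV,V\rangle\le2\|V\|_{a,0}^2,\label{n1}\\
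\sum_ja_j^2|\langle M_jV,G_kV\rangle|\lesssim\beta_k\|V\|_{a,3/16}^2,\label{n2}\\
\sum_ja_j^2\Big|\sum_k\big(\langle M_jV,G_k^2V\rangle+\langle M_jG_kV,G_kV\rangle\big)\Big|\lesssim\|V\|_{a,3/8}^2 .\label{n3}
\end{gather}
\end{proposition}

For a large constant $C_*=C_*(s,\s)$ and integers $R\ge2$, define
\[
\Ac_R=\Big\{V\in\Hb^{\s_0}:\ \|V\|_{\s_0}<R,\quad \tfrac14\mathbf 1_{\{s=1\}}\Sc(P_RV)+C_*\|V-P_RV\|_{\s_0}<1-\tfrac1R\Big\}.
\]
Since $\Sc\lesssim\|\cdot\|_2$, the set $\Ac_R$ is open in $\Hb^{\s_0}$, contains $0$, and has its closure in $\Ac^{\s_0}$. Also $P_n\Ac_R\subset\Ac_R$ for $n\ge R$. Since $P_RV\to V$ uniformly on compact sets, each compact subset of $\Ac^{\s_0}$ lies in $\Ac_R$ for all large $R$.

\begin{proposition}\label{p.nonlin}
If $C_*$ is large enough, then for every weight, every $V\in\Ac_R\cap\Hb^2$ and every $D\in\Hb^2$,
\begin{gather}
\sum_ja_j^2|\langle\Delta_jQ(V,V),\Delta_jV\rangle|\le\big(1-\tfrac1{2R}\big)\|V\|_{a,s/2}^2+C_R\|V\|^2,\label{q1}\\
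\sum_ja_j^22^{-(s+1)j}\|\tD_jQ(V,V)\|^2\le C_R\|V\|_{a,s/2}^2,\label{q2}\\
|\langle Q(D,V),D\rangle|\le\big(1-\tfrac1{2R}\big)\|D\|_{s/2}^2+C_R\|D\|^2 .\label{q3}
\end{gather}
\end{proposition}

\subsection{Analysis of the approximate system}
Let $Q_n(V)=P_nQ(P_nV,P_nV)$. The \emph{equation of level $n$} is
\begin{equation}\label{approx}
dV+\big[\LL^sV+n^{-1}\LL^2V+\Pc Q_n(V)+f_0\Pc V^\perp\big]dt=\frac12\sum_kG_k^2V\,dt+\sum_kG_kV\,dW^k .
\end{equation}
Level $n=\infty$ means \eqref{ito}. We have $\langle G_kV,V\rangle=0$, $\langle G_k^2V,V\rangle=-\|G_kV\|^2$ and $\langle Q_n(V),V\rangle=0$. Hence It\^o's formula in $\Hb$ gives, at every level,
\begin{equation}\label{L2}
\|V(t)\|^2+2\int_0^t\|V\|_{s/2}^2\,dr\le\|V_0\|^2 .
\end{equation}

For $n<\infty$, equation \eqref{approx} has a global solution $V^n\in C([0,\infty);\Hb^\s)\cap L^2_{\rm loc}([0,\infty);\Hb^{\s+1})$ with $V^n(0)=V_0$. To see this, apply Lemma~\ref{l.var} to $\Hb^{\s+1}\subset X\subset\Hb^{\s-1}$, where $X=\Hb^\s$ carries the norm $\|\cdot\|_{a,0}$ with $a_j=2^{\s j}$. By \eqref{n3} and the bounds on $y_j$ and $G_k$,
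\[
\sum_k\big(\langle G_k^2V,V\rangle_X+\|G_kV\|_X^2\big)\lesssim\|V\|_{\s+1}\|V\|_{\s+3/8},
\]
so the term $n^{-1}\LL^2$ gives coercivity. If $\|V_0\|_\s\le K$, multiply $Q_n(V)$ by a compactly supported Lipschitz function of $\|V\|$ equal to one on $[0,K]$. This makes the nonlinearity globally Lipschitz, and by \eqref{L2} the cutoff is never active. General data are handled by partitioning $\Omega$ according to $\|V_0\|_\s$.

For a weight $a$, write
\[
N_a(V,t)=\sup_{r<t}\|V(r)\|_{a,0}^2+\int_0^t\|V\|_{a,s/2}^2\,dr .
\]

\begin{proposition}\label{p.apriori}
Let $R\le n\le\infty$ and let $\tau\ge0$ be a stopping time. Suppose that $V$ solves the equation of level $n$ on $[0,\tau)$ and that $V(t)\in\Ac_R$ for $t<\tau$. Then, for every weight and every $K>0$,
\[
\Pb\big(N_a(V,\tau)>K\,\big|\,\Fc_0\big)\le C_RK^{-1}\|V_0\|_{a,0}^2 .
\]
\end{proposition}

\begin{proof}
Replace $a_j$ by $2^{\s_0(j-J)}a_J$ for $j>J$. These weights increase to $a$ as $J\to\infty$. By monotone convergence we may therefore assume $a_j\simeq2^{\s_0j}$, so that all the series below converge.

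Apply It\^o's formula to the finite-rank forms $\langle M_jV,V\rangle$, multiply by $a_j^2$ and sum. The operators $\Delta_j^2$ produce the dissipation $2\|V\|_{a,s/2}^2+2n^{-1}\|V\|_{a,1}^2$ and no Coriolis term. They also produce
\[
-2\sum_ja_j^2\langle\Delta_jQ(P_nV,P_nV),\Delta_jP_nV\rangle,
\]
which is bounded by \eqref{q1}, since $P_nV\in\Ac_R$. The remaining drift consists of the sum in \eqref{n3} and the pairing of $\tD_jy_j\tD_jV$ with the bracket in \eqref{approx}. By \eqref{n3}, \eqref{q2}, $\|y_j\|\lesssim2^{-5j/8}$ and $\frac38\le\frac s2-\frac18$, it is at most
\[
C_R\|V\|_{a,s/2}\|V\|_{a,s/2-1/8}+Cn^{-1}\|V\|_{a,11/16}^2 .
\]
We absorb these terms by \eqref{interp}, and use $\int_0^t\|V\|^2\le\|V_0\|^2$, which follows from \eqref{L2}. This gives, for $t<\tau$,
\[
E_a(V(t))+\frac1{2R}\int_0^t\|V\|_{a,s/2}^2\,dr\le E_a(V_0)+C_R\|V_0\|^2+\mathcal M_t,
\]
where $\mathcal M_t=2\sum_k\int_0^t\sum_ja_j^2\langle M_jV,G_kV\rangle\,dW^k$. This is a continuous local martingale, by \eqref{n2} and $\|V\|_{a,3/16}^4\le\|V\|_{a,0}^2\|V\|_{a,3/8}^2$. The right side is thus a nonnegative local martingale. The maximal inequality for nonnegative supermartingales and \eqref{n1} finish the proof.
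\end{proof}

\subsection{Pathwise uniqueness}
The next estimate requires bounds on only one of the two solutions.

\begin{proposition}\label{p.compare}
Let $V,V'$ be solutions of levels $m,n\in[R,\infty]$. Almost surely, whenever both exist on $[0,t]$, $V([0,t])\subset\Ac_R$ and $\int_0^t\|V\|_{\s_0+s/2}^2\le K$, we have
\[
\sup_{r\le t}\|V'-V\|^2+\int_0^t\|V'-V\|_{s/2}^2\,dr\le C_Re^{C_Rt}\big(\|V_0'-V_0\|^2+K\min(m,n)^{s-2}\big).
\]
\end{proposition}

\begin{proof}
Let $D=V'-V$ and $f=Q_m(V)-Q_n(V)+(m^{-1}-n^{-1})\LL^2V$. As in \eqref{L2}, the noise drops out of $d\|D\|^2$. Since $\langle Q(P_nV',P_nD),P_nD\rangle=0$, we obtain
\[
\frac12\frac d{dt}\|D\|^2+\|D\|_{s/2}^2\le-\langle Q(P_nD,P_nV),P_nD\rangle+\langle f,D\rangle .
\]
The first term on the right is bounded by \eqref{q3}. For the second, put $\delta=1-\frac s2$ and note that $\s_0\ge1+\delta$, $\s_0+\frac s2=2+\delta$ and $\frac s2\ge\delta$. The bound $\|Q(U,V)\|\lesssim\|U\|_1\|V\|_2$ of Lemma~\ref{l.aniso} then gives
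\[
\|Q_n(V)-Q(V,V)\|_{-s/2}\lesssim n^{-\delta}\|V\|_{\s_0}\|V\|_{\s_0+s/2},
\]
and likewise for $m$. Hence $\|f\|_{-s/2}\le C_R\min(m,n)^{-\delta}\|V\|_{\s_0+s/2}$. The claim follows from Young's and Gr\"onwall's inequalities.
\end{proof}

On a compact time interval, a local solution takes values in some $\Ac_R$. Taking $m=n=\infty$, we see that two local solutions with the same data agree for as long as both exist.

\subsection{Local and maximal pathwise solutions}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Choose a strong weight with $\|V_0\|_{a,0}<\infty$ almost surely.

\smallskip\noindent\textbf{Step 1: Convergence.} For integers $K\ge1$ and $n\ge R\ge2$, let $\eta_n^R$ be the first exit time of $V^n$ from $\Ac_R$. Define the stopping times
\[
\tau_n^{R,K}=1\wedge\eta_n^R\wedge\inf\{t:N_a(V^n,t)>K\},\qquad\tau=\sup_{R,K}\limsup_{n\to\infty}\tau_n^{R,K}.
\]
Fix a sample point and $t<\tau$. For some $R,K$, there are infinitely many $m$ with $\tau_m^{R,K}>t$. Compare $V^n$ with these $V^m$ by Proposition~\ref{p.compare}. This shows that the \emph{whole} sequence $(V^n)$ is Cauchy in $C([0,t];\Hb)\cap L^2(0,t;\Hb^{s/2})$. Its limit $V$ is therefore an adapted process on $[0,\tau)$. By Fatou's lemma along the indices $m$, we have $N_a(V,t)\le K$ and $\|V(t)\|_{a,0}^2\le K$. By \eqref{strong}, these $V^m$ converge in $C([0,t];\Hb^\s)$. Hence $V\in C([0,t];\Ac^\s)\cap L^2(0,t;\Hb^{\s+s/2})$.

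Test \eqref{approx} against a trigonometric polynomial $\phi\in\Hb$. The linear drift terms converge after the operators are moved onto $\phi$. The nonlinear term converges because
\begin{equation}\label{weak}
|\langle Q(U,V),\phi\rangle|=|\langle Q(U,\phi),V\rangle|\le C_\phi\|U\|_{1/2}\|V\|_{1/2}.
\end{equation}
The integrals $\sum_k\int\mathbf 1_{\{r<\tau\}}\langle V^n-V,G_k\phi\rangle\,dW^k$ tend to zero in probability, locally uniformly in time, by \eqref{L2} and dominated convergence. Thus $V$ solves \eqref{ito} on $[0,\tau)$.

\smallskip\noindent\textbf{Step 2: Positivity of $\tau$.} Fix $\eps>0$. Choose $R$ and $\delta>0$ so that, with probability at least $1-\eps$, the closed $\delta$-ball around $V_0$ in $\Hb^\s$ lies in $\Ac_R$. By Proposition~\ref{p.apriori}, choose $K$ so that $\Pb(N_a(V^n,\eta_n^R)>K)\le\eps$ for all $n\ge R$. Write $\tau_n=\tau_n^{R,K}$. By \eqref{strong}, there is $J$, independent of $n$, such that
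\[
\|V^n(t)-V_0\|_\s\le\tfrac\delta2+\|P_J(V^n(t)-V_0)\|_\s,\qquad t\le\tau_n .
\]
Up to time $\tau_n$, the finite-dimensional It\^o process $P_JV^n$ has coefficients bounded in terms of $J$ and $R$, by \eqref{weak}. So there is $t_0\in(0,1)$, independent of $n$, such that with probability at least $1-\eps$ the last norm stays below $\delta/2$ on $[0,t_0\wedge\tau_n]$. Outside the three exceptional events, $\tau_n=1\wedge\eta_n^R$ and no exit occurs by time $t_0$. Thus $\Pb(\tau_n>t_0)\ge1-3\eps$ for all $n\ge R$. It follows that $\Pb(\tau\ge t_0)\ge1-3\eps$, and so $\tau>0$ almost surely.

\smallskip\noindent\textbf{Step 3: The maximal solution.} By uniqueness, two local solutions combine into one that lives up to the larger of their lifetimes. The essential supremum $\tau_*$ of all lifetimes is therefore the increasing limit of a sequence of them. This defines the maximal solution. We claim that, for each $R$,
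\begin{equation}\label{exit}
\Pb\big(\tau_*<\infty\ \text{ and }\ V(t)\in\Ac_R\text{ for all }t<\tau_*\big)=0 .
\end{equation}
Apply Proposition~\ref{p.apriori} up to the minimum of $\tau_*$ and the exit time from $\Ac_R$. It shows that $N_a(V,\tau_*)<\infty$ almost surely on the event in \eqref{exit}. All integrals in \eqref{ito} then converge in $\Hb$ as $t\uparrow\tau_*$. By \eqref{strong}, $V(t)$ converges in $\Hb^\s$, and the limit is admissible because it lies in the closure of $\Ac_R$. On this event we restart from the limit, applying Steps 1 and 2 with the filtration and Brownian motions shifted by $\tau_*$. This extends the solution beyond $\tau_*$, so the event is null. Assertion (1) follows from \eqref{exit} and the compactness of $\Hb^\s\subset\Hb^{\s_0}$ for $\s>\s_0$.

\smallskip\noindent\textbf{Step 4: Continuous dependence.} The family $\{V_0,V_0^l\}$ is tight, so we may choose the strong weight to make it bounded in probability. Fix $\eps'>0$. Let $\eta^l$ be the minimum of $\tau_*^l$ and the exit time of $V^l$ from $\Ac_R$. By compactness of $V([0,T])$ and Proposition~\ref{p.apriori}, we can choose $R$, then $\delta\in(0,\eps)$ and $K$, with the following property. For each $l$, on $\{\tau_*>T\}$ and outside an event of probability $\eps'$, the $\delta$-neighborhood of $V([0,T])$ in $\Hb^\s$ lies in $\Ac_R$, and
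\[
N_a(V,T)+N_a(V^l,\eta^l)\le K .
\]
Suppose in addition that $\|V_0^l-V_0\|_\s$ is below a suitable deterministic constant. Then Proposition~\ref{p.compare} and \eqref{strong} give $\|V^l-V\|_\s\le\delta/2$ on $[0,T\wedge\eta^l)$. So $V^l$ does not leave $\Ac_R$ by time $T$, and \eqref{exit} gives $\tau_*^l>T$. Letting $l\to\infty$ and then $\eps'\to0$ proves (2).

\smallskip\noindent\textbf{Step 5: Small data.} Choose $r_0$ so that the closed $r_0$-ball of $\Hb^{\s_0}$ lies in $\Ac_2$. Apply Proposition~\ref{p.apriori} with $a_j=2^{\s_0j}$, up to the minimum of $\tau_*$ and the first time at which $\|V\|_{\s_0}\ge r$. With probability at least $1-Cr^{-2}\Eb\|V_0\|_{\s_0}^2$, the norm starts and stays below $r/2$ up to that time. On this event it never reaches $r$, and $\tau_*=\infty$ by \eqref{exit}. This proves (3).
\end{proof}

\section{Sharpness and the supercritical case}\label{s.sharp}
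In this section $b_k=0$, and $e_1,e_2$ are the horizontal unit vectors.

\subsection{Norm inflation}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(1)]
\textbf{Step 1: The data.} We choose $\gamma\ge s$ and $\theta\in(0,1)$ with
\begin{equation}\label{param}
2\theta<\gamma+\s-1,\qquad\gamma-1+\theta(\s-2)<0 .
\end{equation}
If $s<1$, take $\max(s,1-\s)<\gamma<1$ and $\theta$ small. Otherwise take $\gamma=s$ and $\theta$ slightly below $\theta_0=(s+\s-1)/2\in(0,1)$. This works because $s-1+\theta_0(\s-2)=\s(\theta_0-1)<0$.

Let $L\to\infty$ in $2\pi\Nb$, and take $N\in2\pi\Nb$ with $N\simeq L^\theta$. With $\eps>0$ a small constant to be fixed, put
\[
K=\log L,\qquad T=\eps L^{-\gamma},\qquad A=K^{-1/2}NL^{-\s},\qquad B=KL^{\gamma-1}N^{-1}.
\]
Then $TLNB=\eps K$. For large $L$ we have $K^2\le N$ and, by \eqref{param}, $KA\le B$. Let $\psi(x')$ be the average of the functions $e^{i\zeta\cdot x'}$ over $\zeta\in2\pi\Zb^2\cap[-N,N]^2$, so that $\|\psi\|\simeq N^{-1}$. Define two elements of $\Hb$ by
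\[
\Phi=A\psi(x')\cos(Lx_1)\cos(2\pi z)\,e_1,\qquad\Psi=B\psi(x')\cos(Nz)\,e_2 .
\]
Both tend to zero in $\Hb^\s$, since $\|\Phi\|_\s\lesssim K^{-1/2}$ and $\|\Psi\|_\s\lesssim KL^{\gamma-1}N^{\s-2}$.

\smallskip\noindent\textbf{Step 2: A convergent expansion.} Set
\[
[V]_0=\sum_\xi|\widehat V(\xi)|,\qquad[V]_1=\sum_{\xi_3\ne0}\frac{|\widehat V(\xi)|}{|\xi_3|},\qquad\wn V=[V]_0+K[V]_1 .
\]
Then $\wn\Phi\le2KA$ and $\wn\Psi\le2B$. Say that a field has \emph{degree $i$} if its frequencies satisfy $|\xi_h|\le2iL$ and $|\xi_3|\le iN$. Let $U,V\in\Hb$ have degrees $i,j$. Then $[w(U)]_0\le2iL[U]_1$, and so
\begin{align*}
[Q(U,V)]_0&\le2jL[U]_0[V]_0+2ijLN[U]_1[V]_0,\\
[Q(U,V)]_1&\le2(i+j)L[U]_0[V]_0+2iL[U]_1[V]_0 .
\end{align*}
The second line uses $Q(U,V)=\nabla_h\cdot(U\otimes V)+\partial_z(w(U)V)$. As $K\le N/K$, we get
\begin{equation}\label{bil}
\wn{Q(U,V)}\le C\,ij\,\frac{LN}K\,\wn U\,\wn V .
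\end{equation}
The semigroup $S(t)$ generated by $-\LL^s-f_0\Pc(\cdot)^\perp$ on $\Hb$ is a Fourier multiplier. Its symbol has norm at most one and differs from the identity by at most $t(|\xi|^s+|f_0|)$. For $V_0$ of degree one, define
\[
V^{(1)}(t)=S(t)V_0,\qquad V^{(k)}(t)=-\sum_{i+j=k}\int_0^tS(t-r)\Pc Q(V^{(i)},V^{(j)})\,dr .
\]
The term $V^{(k)}$ has degree $k$. Using \eqref{bil} and $(k-1)^{-1}\sum_{i+j=k}i^{-2}j^{-2}\lesssim k^{-3}$, we find by induction that
\begin{equation}\label{series}
\wn{V^{(k)}(t)}\le k^{-3}(C_1tLN/K)^{k-1}\wn{V_0}^k .
\end{equation}
The same induction bounds the associated $k$-linear map, with a product of $k$ norms on the right. If $\wn{V_0}\le4B$ and $4C_1\eps\le\frac12$, these bounds decay geometrically on $[0,T]$. Since the frequencies grow only linearly in $k$, the series $\sum_kV^{(k)}$ converges in every Sobolev space to a smooth solution.

\smallskip\noindent\textbf{Step 3: The second iterate.} Let $V$ and $V'$ be these solutions for the data $\Phi+\Psi$ and $\Psi$. Every term in the expansion of $V-V'$ contains $\Phi$. By the multilinear form of \eqref{series}, the terms with $k\ge3$ contribute $O(\eps^2KA)$ in $\wn\cdot$. In the mixed quadratic term we may replace each $S$ by the identity at the same cost, since $T(L^s+|f_0|)\lesssim\eps$. The terms with $k\le2$ that involve only $\Phi$ have $|\xi_3|\le4\pi$. Therefore, on the set
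\[
\Gamma=\{\xi:\ |\xi_1-L|\le2N,\ |\xi_2|\le2N,\ \xi_3=N+2\pi\},
\]
the Fourier coefficients of $(V-V')(T)$ agree with those of $-T[Q(\Phi,\Psi)+Q(\Psi,\Phi)]$, up to $O(\eps^2KA)$ in $\ell^1(\Gamma)$. Here we used that $\widehat\Pc(\xi)=I$ for $\xi_3\ne0$.

The second component of $Q(\Psi,\Phi)$ vanishes. The second component of $Q(\Phi,\Psi)$ equals
\[
-\frac{ABLN}{2\pi}\,\psi^2\sin(Lx_1)\sin(2\pi z)\sin(Nz),
\]
up to an error $O(ABN^2)$ in $[\,\cdot\,]_0$. The Fourier coefficients of $\psi^2$ are nonnegative and sum to one. Since $TABLN=\eps KA$, we conclude that
\[
\sum_{\xi\in\Gamma}|\widehat{(V-V')}(T,\xi)|\ge\eps KA\Big(\frac1{16\pi}-C\frac NL-C\eps\Big)\ge\frac{\eps KA}{100},
\]
once $\eps$ is fixed small enough and $L$ is large. The set $\Gamma$ has $O(N^2)$ points, all of size at least $L/2$. By the Cauchy--Schwarz inequality,
\[
\|V(T)-V'(T)\|_\s\gtrsim\eps KAL^\s N^{-1}=\eps K^{1/2}\to\infty .
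\]
For each $L$, keep whichever of $V$ and $V'$ has the larger $\Hb^\s$ norm at time $T$.
\end{proof}

\subsection{Large shear in the critical case}
We use the classical instability of shear flows, as in \cite{Re,HN,ALT}, with an explicit profile.

\begin{proof}[Proof of Theorem~\ref{t.sharp}(2)]
Fix $\alpha$ with $\sqrt2<\alpha<\kappa/8$. Let $u_0$ be continuous, even and $1$-periodic, equal to $-\alpha$ on $[0,\frac3{16}]$, affine on $[\frac3{16},\frac5{16}]$, and equal to $\alpha$ on $[\frac5{16},\frac12]$. Then $\|u_0'\|_{L^2(0,1)}=8\alpha$, and for $\operatorname{Im}c>0$,
\[
\int_0^1\frac{dz}{(u_0-c)^2}=\frac{\alpha^2+2c^2}{2(\alpha^2-c^2)^2}.
\]
This vanishes at $c=i\alpha/\sqrt2$. By Hurwitz's theorem, a mollification $u$ of $u_0$ satisfies $\int_0^1(u-c)^{-2}dz=0$ for some $c$ with $\operatorname{Im}c>1$. We use an even nonnegative mollifier, so that $U=ue_1\in\Hb$ and $\Sc(U)\le8\alpha<\kappa$.

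For even $g\in L^2(\Tb)$ with zero mean, let $\mathcal Lg$ be $ug-u'\int_0^zg$ minus its mean. The function $\varphi=(u-c)\int_0^z(u-c)^{-2}$ is smooth, odd and periodic, and $(u-c)\varphi'-u'\varphi=1$. Hence $g=\varphi'\ne0$ satisfies $\mathcal Lg=cg$.

Suppose that the assertion fails for some $\eps,T,M$. For a small fixed $\eps_1>0$ and all $L\in2\pi\Nb$, the data $U+2\eps_1L^{-\s}\operatorname{Re}(e^{iLx_1}g)e_1$ then have solutions $V$ on $[0,T]$ with $\|V\|_\s\le M$. Put $v=V-U$ and fix $t_0>0$. The equation and Lemma~\ref{l.aniso} bound $\|\partial_tV\|$ uniformly in $L$. So on $[0,t_0/L]$ we have $\|v\|\lesssim L^{-1}$ and, by interpolation, $\|v\|_2\lesssim L^{-(1-2/\s)}$. Define
\[
g_L(t,z)=L^\s\int_{\Tb^2}V_1(t/L,x',z)e^{-iLx_1}\,dx',\qquad0\le t\le t_0 .
\]
This function is even with zero mean, $\|g_L(t)\|_{L^2_z}\le M$, and $g_L(0)=\eps_1g$. It solves
\[
\partial_tg_L+(1-L^{-2}\partial_z^2)^{1/2}g_L+i\mathcal Lg_L=r_L,
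\]
where, by \eqref{d1} below,
\[
\|r_L\|_{L^2_z}\le\frac{|f_0|M}L+L^{\s-1}\|(I-P_{L/2})Q(v,v)\|\lesssim\frac1L+(\log L)\|v\|_2\|v\|_\s\longrightarrow0 .
\]
Any weak-$*$ limit of $g_L$ solves $\partial_tg_\infty+g_\infty+i\mathcal Lg_\infty=0$ with initial value $\eps_1g$. Since $\mathcal L$ is bounded, $g_\infty=\eps_1e^{-(1+ic)t}g$. Hence $\eps_1e^{(\operatorname{Im}c-1)t_0}\|g\|_{L^2_z}\le M$ for every $t_0$, which is impossible.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{a.aux}
We use the following special case of the variational existence theorem; see \cite{KR} and \cite[Theorem~4.2.4]{LR}.

\begin{lemma}\label{l.var}
Let $X_1\subset X\subset X_1^*$ be a Gelfand triple of separable Hilbert spaces. Let $A:X_1\to X_1^*$ and $(G_k):X_1\to\ell^2(X)$ be bounded and linear, and suppose that for some $c>0$,
\[
2\langle Av,v\rangle-\sum_k\|G_kv\|_X^2\ge c\|v\|_{X_1}^2-C\|v\|_X^2 .
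\]
Let $F:X\to X$ be Lipschitz. For every $\Fc_0$-measurable $v_0\in L^2(\Omega;X)$, the equation $dv+(Av+F(v))dt=\sum_kG_kv\,dW^k$ has a unique adapted solution with $v(0)=v_0$ in $L^2(\Omega;C([0,T];X)\cap L^2(0,T;X_1))$ for every $T$.
\end{lemma}

\begin{lemma}\label{l.aniso}
For $U\in\Hb^1$ and $V\in\Hb^2$,
\[
\|w(U)\|_{L^2_hL^\infty_z}\le\tfrac14\|U\|_1,\qquad\Sc(V)\lesssim\|V\|_2,\qquad\|Q(U,V)\|\lesssim\|U\|_1\|V\|_2 .
\]
If $U=P_nU$, then
\[
\|\bu(U)\|_{L^2_hL^\infty_z}+\|U\|_{L^\infty_hL^2_z}\lesssim n\|U\|,\qquad\|\bu(U)\|_{L^\infty}+n^{-1}\|\nabla\bu(U)\|_{L^\infty}\lesssim n^2\|U\| .
\]
\end{lemma}

\begin{proof}
The function $w=w(U)$ is odd and periodic in $z$, so it vanishes at $z=0$ and $z=\frac12$. For $0\le z\le\frac12$ this gives
\[
|w|^2\le2z(\tfrac12-z)\int_0^{1/2}|\partial_zw|^2\le\frac1{16}\int_0^1|\nabla_h\cdot U|^2,
\]
which proves the first bound. For $\xi_3\ne0$ we have $\sum_{\xi_h}|\xi|^{-4}\lesssim\xi_3^{-2}$, and hence
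\[
\Sc(V)^2\le\sum_{\xi_3}\xi_3^2\Big(\sum_{\xi_h}|\widehat V(\xi)|\Big)^2\lesssim\|V\|_2^2 .
\]
The third bound follows from $\|Q(U,V)\|\le\|U\|_{L^6}\|\nabla V\|_{L^3}+\|w\|_{L^2_hL^\infty_z}\Sc(V)$. The remaining ones follow from the first bound and Bernstein's inequality in $x'$ and in $z$.
\end{proof}

Write $V_{[l]}=(P_{2^l}-P_{2^{l-1}})V$ and $H_j(V)=\sum_{l\ge j-6}2^{ls}\|V_{[l]}\|$. We have $a_j\lesssim2^{-\s_0(l-j)}a_l$ for $l\ge j-6$, and $\s_0>\frac s2$. Young's convolution inequality therefore gives
\begin{equation}\label{Hsum}
\sum_ja_j^22^{-sj}H_j(V)^2\lesssim\|V\|_{a,s/2}^2 .
\end{equation}

\begin{lemma}\label{l.dyadic}
For $V,D\in\Hb^2$,
\begin{gather}
\|\tD_jQ(V,V)\|\lesssim(1+j)\|V\|_{\s_0}H_j(V),\label{d1}\\
|\langle\Delta_jQ(V,V),\Delta_jV\rangle|\lesssim\|V\|_{\s_0}H_j(V)\|\Delta_jV\|,\label{d2}\\
|\langle Q(D,V),D\rangle|\lesssim\|V\|_{\s_0}\|D\|_{s/2}^2 .\label{d3}
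\end{gather}
\end{lemma}

\begin{proof}
Since $2-\s_0=s-1\ge0$, Lemma~\ref{l.aniso} gives
\begin{equation}\label{hl}
\|Q(D_{[l]},P_{2^{l+9}}V)\|\lesssim2^{ls}\|D_{[l]}\|\,\|V\|_{\s_0}.
\end{equation}
Let $\bu_j=\bu(P_{2^{j-6}}V)$, and write $Q(V,V)=\bu_j\cdot\nabla V+\sum_{l\ge j-5}Q(V_{[l]},V)$. After applying $\tD_j$ or $\Delta_j$, the second argument in the $l$-th term may be replaced by $P_{2^{l+9}}V$. By \eqref{hl}, the sum then has norm $\lesssim\|V\|_{\s_0}H_j(V)$.

In the term $\bu_j\cdot\nabla V$, only the part $V^*$ of $V$ with $2^{j-4}\le|\xi|\le2^{j+4}$ contributes, and $2^{js}\|V^*\|\lesssim H_j(V)$. Summing the last bound of Lemma~\ref{l.aniso} over dyadic blocks, we get
\[
\|\bu_j\|_{L^\infty}\lesssim(1+j)2^{j(s-1)}\|V\|_{\s_0},\qquad\|\nabla\bu_j\|_{L^\infty}\lesssim2^{js}\|V\|_{\s_0}.
\]
The first estimate gives \eqref{d1}. The second gives \eqref{d2}, because $\langle\bu_j\cdot\nabla\Delta_jV,\Delta_jV\rangle=0$ and $\|[\Delta_j,\bu_j\cdot\nabla]V^*\|\lesssim\|\nabla\bu_j\|_{L^\infty}\|V^*\|$ by the standard commutator estimate.

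For \eqref{d3}, let $d_l=2^{ls/2}\|D_{[l]}\|$ and $I_{lm}=|\langle Q(D_{[l]},V),D_{[m]}\rangle|$. If $|l-m|\le2$, then $I_{lm}\lesssim\|V\|_{\s_0}d_ld_m$ by \eqref{hl}. Otherwise only frequencies of $V$ comparable to $2^{\max(l,m)}$ contribute. The gradient of that part has $L^2$ norm $\lesssim2^{(s-2)\max(l,m)}\|V\|_{\s_0}$. If $m>l+2$, place $\bu(D_{[l]})$ in $L^\infty$ to obtain
\[
I_{lm}\lesssim2^{-(2-s/2)(m-l)}\|V\|_{\s_0}d_ld_m .
\]
If $l>m+2$, place $\bu(D_{[l]})$ in $L^2_hL^\infty_z$ and $D_{[m]}$ in $L^\infty_hL^2_z$ to obtain
\[
I_{lm}\lesssim2^{-(1-s/2)(l-m)}\|V\|_{\s_0}d_ld_m .
\]
Since $s<2$, summing over $l$ and $m$ proves \eqref{d3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.nonlin}]
Estimate \eqref{q2} follows from \eqref{d1} and \eqref{Hsum}. For the other two, write $V=U+v$ with $U=P_RV$, so that every norm of $U$ is at most $C_R$. We first show that
\begin{equation}\label{shear}
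|\langle Q(D,U),D\rangle|\le\tfrac14\Sc(U)\|D\|_{1/2}^2+C_R\|D\|^2 .
\end{equation}
The term $D\cdot\nabla_hU$ is bounded by $C_R\|D\|$ in $L^2$. For nonzero $\xi,\eta$ with $|\xi-\eta|\le R$, we have $|\xi|^{1/2}\big||\xi|^{-1/2}-|\eta|^{-1/2}\big||\eta|\le C_R$. Hence
\[
\big|\langle w(D)\partial_zU,D\rangle-\langle w(\LL^{-1/2}D)\partial_zU,\LL^{1/2}D\rangle\big|\le C_R\|D\|^2 .
\]
By Lemma~\ref{l.aniso}, the second pairing is at most $\frac14\Sc(U)\|D\|_{1/2}^2$ in absolute value. This proves \eqref{shear}.

Now \eqref{q3} follows from \eqref{shear}, from \eqref{d3} applied to $v$, and from the definition of $\Ac_R$. When $s>1$, the term $\|D\|_{1/2}^2$ is absorbed by interpolation.

For \eqref{q1}, the indices with $2^j<64R$ contribute at most $C_R\|V\|_{a,s/2}\|V\|$, by \eqref{d2} and \eqref{Hsum}. For $2^j\ge64R$, we have $\Delta_jv=\Delta_jV$ and $\Delta_jQ(U,U)=0$, so
\[
\Delta_jQ(V,V)=\Delta_jQ(v,v)+Q(U,\Delta_jV)+Q(\Delta_jV,U)+\rho_j,\qquad\|\rho_j\|\le C_R\|\tD_jV\| .
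\]
Indeed, a frequency shift of size at most $R$ changes the symbol of $\Delta_j$ by $O(R2^{-j})$, which compensates for the derivative in $Q$. Pair this identity with $\Delta_jV$. The second term drops out, and we apply \eqref{d2} to the first and \eqref{shear} to the third. By \eqref{Hsum}, these indices contribute at most
\[
C_*\|v\|_{\s_0}\|V\|_{a,s/2}^2+\tfrac14\Sc(U)\|V\|_{a,1/2}^2+C_R\|V\|_{a,0}^2 .
\]
The definition of $\Ac_R$ and \eqref{interp} now give \eqref{q1}.
\end{proof}

\section{Commutator estimates}\label{a.comm}
We begin with the matrix inequality behind the corrector. Norms of matrices are operator norms.

\begin{lemma}\label{l.matrix}
Let $g_k$ be skew-symmetric and $\kappa_k$ symmetric real $d\times d$ matrices, with $\sum_k(\|g_k\|^2+\|\kappa_k\|^2)<\infty$. For each $\mu>0$ there is a symmetric matrix $y$ such that
\begin{equation}\label{resolvent}
\sum_k\big[\kappa_k+[y,g_k],\,g_k\big]=\mu y .
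\end{equation}
For every even integer $p\ge4$, it satisfies
\[
\|y\|^2\le\frac{(p-1)\,d^{2/p}}{4\mu}\sum_k\|\kappa_k\|^2 .
\]
\end{lemma}

\begin{proof}
The maps $\delta_ky=[y,g_k]$ preserve symmetric matrices and are skew-adjoint for the inner product $\tr(xy)$. So $\mu-\sum_k\delta_k^2$ is positive definite, and $y=(\mu-\sum_k\delta_k^2)^{-1}\sum_k\delta_k\kappa_k$ solves \eqref{resolvent}.

Work in an orthonormal eigenbasis of $y$, with eigenvalues $\lambda_1,\dots,\lambda_d$. Then $(\delta_k(y^{p-1}))_{lm}=\omega_{lm}(\delta_ky)_{lm}$, where $\omega_{lm}=\sum_{i=0}^{p-2}\lambda_l^i\lambda_m^{p-2-i}$. Monotonicity of $t\mapsto t^{p-1}$ and Young's inequality give
\[
0\le\omega_{lm}\le\tfrac{p-1}2(\lambda_l^{p-2}+\lambda_m^{p-2}).
\]
Pair \eqref{resolvent} with $y^{p-1}$ and use $-(\kappa+t)t\le\kappa^2/4$. This yields
\begin{align*}
\mu\tr y^p&=-\sum_k\sum_{l,m}\omega_{lm}(\kappa_k+\delta_ky)_{lm}(\delta_ky)_{lm}\le\frac14\sum_k\sum_{l,m}\omega_{lm}(\kappa_k)_{lm}^2\\
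&\le\frac{p-1}4\,\tr(y^{p-2})\sum_k\|\kappa_k\|^2 .
\end{align*}
To finish, use $\tr y^{p-2}\le d^{2/p}(\tr y^p)^{1-2/p}$ and $\|y\|^2\le(\tr y^p)^{2/p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.noise}]
Fix $j$, and put $\rho=\s+\frac34$ and $t=2^{-j}|\xi|$. Define
\[
\mathsf v(\xi)=\min(t^\rho,1),\qquad\mathsf w(\xi)=\min(t^\rho,t^{-1}),\qquad|V|_j=\|\mathsf v\widehat V\|_{\ell^2},\qquad[V]=\|\mathsf w\widehat V\|_{\ell^2}.
\]
Then $\|\tD_jV\|\lesssim[V]\le|V|_j$. Introduce the symmetric operators
\[
K_k=[\Delta_j^2,G_k],\qquad\Gamma_k=[\tD_j,G_k],\qquad R_k=K_k-\tD_jK_k\tD_j .
\]

\smallskip\noindent\textbf{Step 1: Kernel bounds.} We claim that
\begin{gather}
[G_kV]\lesssim\beta_k2^j|V|_j,\qquad\|K_kV\|+\|\Gamma_kV\|\lesssim\beta_k[V],\label{k1}\\
|\langle R_kV,V'\rangle|\lesssim\beta_k2^{-j/4}[V][V'] .\label{k2}
\end{gather}
The Fourier kernel of $G_k$ is $i(\widehat b_k(\xi-\eta)\cdot\eta)\widehat\Pc(\xi)$. Since $b_k$ is divergence free, its norm is at most $|\widehat b_k(\xi-\eta)|\min(|\xi|,|\eta|)$. By Young's convolution inequality, each claim reduces to a scalar bound for nonzero frequencies $\xi,\eta$.

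The first claim follows from $\mathsf w(\xi)|\xi|\le2^j\mathsf v(\xi)\le2^j(1+|\xi-\eta|)^\rho\,\mathsf v(\eta)$. For the second, let $\phi$ be the symbol of $\Delta_j^2$ or of $\tD_j$. We need
\begin{equation}\label{scalar}
|\phi(\xi)-\phi(\eta)|\min(|\xi|,|\eta|)\lesssim(1+|\xi-\eta|)^\rho\,\mathsf w(\eta).
\end{equation}
If $2^{j-4}\le|\eta|\le2^{j+4}$, the left side is $\lesssim|\xi-\eta|$ and $\mathsf w(\eta)\simeq1$. Otherwise the left side vanishes unless $2^{j-3}<|\xi|<2^{j+3}$, and then $|\xi-\eta|\gtrsim\max(2^j,|\eta|)$. For $|\eta|<2^{j-4}$, the left side is at most $|\eta|\le2^{j\rho}\mathsf w(\eta)$. For $|\eta|>2^{j+4}$, it is $\lesssim2^j=|\eta|\mathsf w(\eta)$. This proves \eqref{scalar}.

The kernel of $R_k$ is that of $K_k$ multiplied by $1-\widetilde\chi(2^{-j}|\xi|)\widetilde\chi(2^{-j}|\eta|)$. It vanishes unless one frequency has size in $(2^{j-1},2^{j+1})$ and the other has size outside $[2^{j-2},2^{j+2}]$. The left side of \eqref{scalar} is symmetric in $\xi$ and $\eta$, so we may call the first of these frequencies $\xi$. Then $\mathsf w(\xi)\simeq1$ and $|\xi-\eta|\gtrsim2^j$. By \eqref{scalar}, the kernel is
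\[
\lesssim2^{-j/4}(1+|\xi-\eta|)^{\s+1}|\widehat b_k(\xi-\eta)|\,\mathsf w(\xi)\mathsf w(\eta),
\]
which gives \eqref{k2}.

\smallskip\noindent\textbf{Step 2: The corrector.} Let $\Pi=P_{2^{j+3}}$. On $\Pi\Hb$, which has dimension $\lesssim2^{3j}$, set $g_k=\Pi G_k\Pi$ and $\kappa_k=\Pi K_k\Pi$. Then $\|g_k\|\lesssim\beta_k2^j$ and $\|\kappa_k\|\lesssim\beta_k$. Apply Lemma~\ref{l.matrix} with $\mu=2^{4j/3}$ and $p=72$, and extend the solution by zero to an operator $y_j$ on $\Hb$. With $Z_k=\kappa_k+[y_j,g_k]$, we obtain
\begin{equation}\label{yZ}
\|y_j\|\lesssim2^{-\frac{2j}3+\frac j{24}}=2^{-5j/8},\qquad\|Z_k\|\lesssim\beta_k2^{3j/8},\qquad\Big\|\sum_k[Z_k,g_k]\Big\|=\mu\|y_j\|\lesssim2^{3j/4}.
\end{equation}
Choose $j_0$ so large that $\sum_{j\ge j_0}a_j^2\|y_j\|\|\tD_jV\|^2\le\frac12\|V\|_{a,0}^2$ for every weight, and redefine $y_j=0$ for $j<j_0$. Then \eqref{n1} holds. The three upper bounds in \eqref{yZ} remain true, with larger constants for the finitely many $j<j_0$.

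Since $\tD_j=\Pi\tD_j$, every operator $T=\Pi T\Pi$ satisfies
\begin{equation}\label{ident}
[\tD_jT\tD_j,G_k]=\tD_j[T,g_k]\tD_j+\tD_jT\Gamma_k+\Gamma_kT\tD_j .
\end{equation}
Taking $T=y_j$ gives
\[
[M_j,G_k]=\tD_jZ_k\tD_j+F_k,\qquad F_k=R_k+\tD_jy_j\Gamma_k+\Gamma_ky_j\tD_j .
\]
By \eqref{k1}, \eqref{k2} and \eqref{yZ}, we have $|\langle F_kV,V'\rangle|\lesssim\beta_k2^{-j/4}[V][V']$. Therefore
\begin{equation}\label{first}
2|\langle M_jV,G_kV\rangle|=|\langle[M_j,G_k]V,V\rangle|\lesssim\beta_k2^{3j/8}|V|_j^2 .
\end{equation}
Next, skew-symmetry of $G_k$ and \eqref{ident} with $T=Z_k$ give
\begin{align*}
\langle M_jV,G_k^2V\rangle+\langle M_jG_kV,G_kV\rangle&=\langle[M_j,G_k]V,G_kV\rangle\\
&=\tfrac12\langle[Z_k,g_k]\tD_jV,\tD_jV\rangle+\langle Z_k\Gamma_kV,\tD_jV\rangle+\langle F_kV,G_kV\rangle .
\end{align*}
We sum over $k$ before estimating the first term, and use the last bound in \eqref{yZ}. By \eqref{k1}, the other two terms are $\lesssim\beta_k^22^{3j/8}|V|_j^2$ and $\lesssim\beta_k^22^{3j/4}|V|_j^2$. Hence
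\begin{equation}\label{second}
\Big|\sum_k\big(\langle M_jV,G_k^2V\rangle+\langle M_jG_kV,G_kV\rangle\big)\Big|\lesssim2^{3j/4}|V|_j^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3: Summation.} Let $0\le r\le\frac38$ and $|\xi|\simeq2^l$. The weights grow geometrically with ratio at most $2^{\s+1/4}$, and $\s+\frac14+r<\rho$. Consequently
\[
\sum_ja_j^22^{2rj}\min(2^{l-j},1)^{2\rho}\lesssim a_l^22^{2rl},\qquad\text{and so}\qquad\sum_ja_j^22^{2rj}|V|_j^2\lesssim\|V\|_{a,r}^2 .
\]
Taking $r=\frac3{16}$ for \eqref{first} and $r=\frac38$ for \eqref{second} proves \eqref{n2} and \eqref{n3}.
\end{proof}

\end{document}
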